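# Separate first, truncate afterwards: short proofs of Størmer's separability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Størmer proved that a normal state on $B(K)\otimes B(H)$ is separable if and only if its density operator stays positive under $\iota\otimes\psi$ for every normal positive map $\psi\colon B(H)\to B(K)$. We give a short proof for arbitrary Hilbert spaces that neither uses nor first proves the finite-dimensional case. We also give short, independent proofs of his characterization of entanglement breaking maps and of his theorem on definite sets.

## 1. The theorem and its known proofs

Let $K,H$ be complex Hilbert spaces of arbitrary dimension, and write $\mathcal T(\cdot)$ for the trace class. Let $\mathcal S\subset\mathcal T(K\otimes H)$ be the trace-norm closed convex cone generated by the operators $a\otimes b$, with $a,b$ positive and of trace class. A normal state with density operator $h$ is *separable* if $h\in\mathcal S$. Størmer's definition is formally wider; Remark 1 shows that it is equivalent.

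The main theorem of [S] is the following.

**Theorem A** ([S, Theorem 7]). *A normal state on $B(K)\otimes B(H)$ with density operator $h$ is separable if and only if $(\iota\otimes\psi)(h)\ge0$ for all normal positive maps $\psi\colon B(H)\to B(K)$.*

### Previous work

M., P. and R. Horodecki [HHH] proved the finite-dimensional case. They separate $h$ from $\mathcal S$ by an operator, convert that operator into a map by the Choi–Jamiołkowski isomorphism, and take the adjoint map. Størmer rederives this case from his duality theory of mapping cones and then reduces the general case to it.

Hou [H] showed, for separable Hilbert spaces, that finite-rank elementary maps suffice. Miller and Olkiewicz [MO] extended the criterion to the case where one algebra is an injective von Neumann algebra. Related infinite-dimensional dualities are developed in [HKS] and [KK].

The shortest earlier argument I know is that of [MO], in the form given for separable elements by Rahaman and Wasilewski [RW, §4]. Specialized to $B(K)$, it has three stages.

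1. Prove the criterion when one factor is a matrix algebra, using separation and the correspondence between functionals on $M_n\otimes N$ and maps $N\to M_n$.
2. Show that the hypothesis passes to finite corners.
3. Apply stage 1 to every corner and take a limit.

### What is new

We separate once, in the whole trace class. Truncation is then needed only to preserve one strict inequality between numbers, and the detecting map can be written down at once.

| Ingredient | [S] | [MO], [RW] | Here |
|---|---|---|---|
| Separation of a point from a cone | yes | yes | yes |
| Finite-rank approximation | yes | yes | yes |
| Passage from a functional to a map | yes | yes | one formula |
| Mapping cones, Choi matrices, adjoint maps | yes | no | no |
| A preliminary theorem for a matrix factor | yes | yes | no |
| Transfer of the hypothesis to corners | yes | yes | no |

The use of separation and of the test vector $\Omega$ below comes from [HHH]. The formula turning a functional into a map is classical [P, Chapter 6]. The gain over [MO] and [RW] is thus the removal of the reduction, rather than a new way of detecting entanglement.

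The proof also gives Hou's refinement. In addition, a one-line estimate shows that $(\iota\otimes\psi)(h)$ is always a bounded operator. This matters because $\psi$ need not be completely bounded, and it is left implicit in [S].

Section 2 contains the entire proof of Theorem A. Sections 3 and 4 treat the other two principal results of [S]. In Section 3, a finite-dimensional separation replaces the theory of [S86]. In Section 4, one sum-of-squares identity replaces multiplicative domain theory. No result of [S] is used anywhere.

## 2. Proof of Theorem A

Inner products are linear in the first variable. Fix an orthonormal basis $(e_i)$ of $K$, with matrix units $e_{ij}$. An operator $x$ on $K\otimes H$ is then a block matrix $[x_{ij}]$ with entries in $B(H)$, and $(\iota\otimes\psi)(x)$ is the block matrix $[\psi(x_{ij})]$.

**Necessity.** Let $\psi$ be positive, hence bounded. If $x\ge0$ is of trace class, the Cauchy–Schwarz inequality gives
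$$\|x_{ij}\|^2\le\|x_{ii}\|\,\|x_{jj}\|\le \operatorname{Tr}x_{ii}\,\operatorname{Tr}x_{jj}.$$
Therefore
$$\|(\iota\otimes\psi)(x)\|^2\le\sum_{i,j}\|\psi(x_{ij})\|^2\le\|\psi\|^2(\operatorname{Tr}x)^2 .$$
By linearity, $\iota\otimes\psi$ is a bounded map $\mathcal T(K\otimes H)\to B(K\otimes K)$. It sends each generator $a\otimes b$ of $\mathcal S$ to $a\otimes\psi(b)\ge0$, so it is positive on $\mathcal S$.

**Sufficiency.** Suppose $h\notin\mathcal S$. By the Hahn–Banach theorem there is a bounded linear functional $L$ on $\mathcal T(K\otimes H)$ with
$$L\ge0\ \text{ on }\mathcal S,\qquad L(h)<0 .$$
(Separate in the self-adjoint part and extend complex-linearly.)

Consider the projections $p=e\otimes f$, where $e=\sum_{i\in F}e_{ii}$ with $F$ finite, and $f$ has finite rank. They increase strongly to $1$, so
$$\|pxp-x\|_1\to0\qquad(x\in\mathcal T(K\otimes H)).\tag{1}$$
This is clear for $x$ of rank one and follows in general by density. Fix $p$ with $L(php)<0$, and define
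$$\psi(y)=\sum_{i,j\in F}L(e_{ij}\otimes fyf)\,e_{ij}\qquad(y\in B(H)).\tag{2}$$

The map $\psi$ is normal, since it depends linearly on finitely many matrix coefficients of $y$. It is positive: for $y\ge0$ and $\xi=\sum_i\lambda_ie_i$,
$$\langle\psi(y)\xi,\xi\rangle=L\Big(\Big(\sum_{i,j\in F}\bar\lambda_i\lambda_je_{ij}\Big)\otimes fyf\Big)\ge0,$$
because both tensor factors are positive. Finally, for $\Omega=\sum_{i\in F}e_i\otimes e_i$,
$$\langle(\iota\otimes\psi)(h)\Omega,\Omega\rangle=\sum_{i,j\in F}\langle\psi(h_{ij})e_j,e_i\rangle=\sum_{i,j\in F}L(e_{ij}\otimes fh_{ij}f)=L(php)<0 .$$
So $(\iota\otimes\psi)(h)$ is not positive. ∎

**Remark 1 (the definition).** In [S], a separable state is a norm limit of positive combinations of product states whose first factor need not be normal. Every density operator in $\mathcal S$ gives such a state. Conversely, let a normal state with density $h$ be such a limit, even just pointwise on elementary tensors. On the matrix algebra $B(eK)\otimes B(fH)$, each product state restricts to a functional with density $a\otimes b$, where $a,b\ge0$. Hence $php\in\mathcal S$ for every $p$, and $h\in\mathcal S$ by (1).

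**Remark 2 (which maps are needed).** Necessity did not use normality. The map (2) is a finite sum of maps $y\mapsto uyv^*$ with $u,v\colon H\to K$ of rank one. So Theorem A holds for any class of positive maps that contains the positive maps of this form. This includes Hou's criterion.

## 3. Entanglement breaking maps

Let $A$ be an operator system and $\phi\colon A\to B(H)$ a bounded linear map. Define a functional on the projective tensor product $A\widehat\otimes\mathcal T(H)$ by
$$\tilde\phi(a\otimes b)=\operatorname{Tr}(\phi(a)b^t),$$
where $t$ is the transpose in a fixed basis. We use the following terms.

- A *Holevo map* is a finite sum $\sum_i\omega_i(\cdot)b_i$, with states $\omega_i$ and positive $b_i\in B(H)$.
- A *BW-limit* is a pointwise weak operator limit of a uniformly bounded net.
- $S(H)$ is the BW-closed cone generated by the Holevo maps on $B(H)$ with normal $\omega_i$.
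- $P$ is the set of $x\in A\widehat\otimes\mathcal T(H)$ with $(\iota\otimes\alpha)(x)\ge0$ for all $\alpha\in S(H)$.

Below, $\sigma$ ranges over the states of $A$ and $\nu$ over the normal states of $B(H)$.

**Theorem B** ([S, Theorem 2]; see [HSR] for matrix algebras). *The following are equivalent.*

1. *$\tilde\phi$ lies in the weak\* closed convex cone generated by the functionals $\sigma\otimes\nu$.*
2. *$\tilde\phi\ge0$ on $P$, that is, $\phi$ is $S(H)$-positive.*
3. *$\phi$ is a BW-limit of Holevo maps.*

In [S] the closure in condition 1 is called a norm closure. The bipolar argument there gives the weak\* closure, and this correction is necessary. Indeed, the diagonal embedding $\phi\colon\ell^\infty\to B(\ell^2)$ is the BW-limit of the Holevo maps $a\mapsto\sum_{i\le n}a_ie_{ii}$. A finite combination of product functionals equals $\tilde\theta$ for some finite-rank map $\theta$. Since $\phi$ is isometric and $\theta$ has a nonzero kernel, $\|\tilde\phi-\tilde\theta\|=\|\phi-\theta\|\ge1$.

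The proof in [S] obtains $2\Leftrightarrow3$ from [S86, Theorem 3.6]. Here is a direct proof.

*Proof.* We first check, as in [S], that
$$x\in P\iff(\sigma\otimes\nu)(x)\ge0\ \text{ for all }\sigma,\nu.\tag{3}$$
The right side says that $(\iota\otimes\nu)(x)\ge0$ for all $\nu$. For $\alpha=\nu(\cdot)b$ we have $(\iota\otimes\alpha)(x)=(\iota\otimes\nu)(x)\otimes b$. Positivity of $(\iota\otimes\alpha)(x)$ is preserved under sums and BW-limits in $\alpha$. This proves (3), and with it $1\Rightarrow2$.

$3\Rightarrow1$. BW-convergence of maps implies weak\* convergence of their functionals, so it suffices to treat $\omega(\cdot)b$. This is the BW-limit of the maps $\omega(\cdot)fbf$, with $f$ a finite-rank projection. Their functionals are nonnegative multiples of functionals $\omega\otimes\nu$.

$2\Rightarrow3$. The map $\phi$ is positive, since $a\otimes b\in P$ for $a,b\ge0$. Fix a finite set $G\ni1$ of self-adjoint elements of $A$ and a finite-rank projection $f$. The tuples $(\theta(a))_{a\in G}$, where $\theta$ is a Holevo map into $fB(H)f$, form a convex cone in a finite-dimensional real space.

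Suppose $(f\phi(a)f)_{a\in G}$ is not in the closure of this cone. Separation gives self-adjoint $w_a\in fB(H)f$ with
$$\sum_{a\in G}\sigma(a)\operatorname{Tr}(bw_a)\ge0\quad\text{for all }\sigma\text{ and }b\ge0,\qquad\quad\sum_{a\in G}\operatorname{Tr}(\phi(a)w_a)<0 .$$
Put $x=\sum_{a\in G}a\otimes w_a^t$. The first inequality and (3) give $x\in P$. The second says $\tilde\phi(x)<0$, a contradiction.

So for each $0<\varepsilon\le1$ there is a Holevo map $\theta$ with $\|\theta(a)-f\phi(a)f\|\le\varepsilon$ for all $a\in G$. Since $\theta$ is positive and $1\in G$,
$$\|\theta\|\le2\|\theta(1)\|\le2\|\phi\|+2 .$$
These maps, indexed by $(G,f,\varepsilon)$, form a bounded net that converges pointwise weakly to $\phi$. ∎

## 4. Definite sets

Let $A$ be a unital C\*-algebra. The *definite set* of a unital positive map $\phi\colon A\to B(H)$ is
$$D_\phi=\{a=a^*\in A:\phi(a^2)=\phi(a)^2\}.$$

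**Theorem C** (contains [S, Theorem 10]). *Let $\phi=\sum_{i=1}^n\omega_i(\cdot)b_i$ be a unital Holevo map. For all $a\in D_\phi$ and $x\in A$,*
$$\phi(ax)=\phi(xa)=\phi(a)\phi(x)=\phi(x)\phi(a).\tag{4}$$
*Consequently:*

- *$D=D_\phi+iD_\phi$ is a C\*-algebra, and $\phi(D)$ is a C\*-subalgebra of the center of $\phi(A)''$.*
- *If $\phi$ is faithful, then $D$ is abelian.*
- *If $q\in D_\phi$ is a projection and $r=1-q$, then $\phi(q)$ and $\phi(r)$ are projections, and*
$$\phi(x)=\phi(qxq)+\phi(rxr)=\phi(q)\phi(x)\phi(q)+\phi(r)\phi(x)\phi(r).$$

Størmer's proof uses Jordan identities for definite sets, a trace argument, and spectral projections in $A^{**}$. Rahaman, Jaques and Paulsen [RJP] extended the result to maps on matrix algebras that are completely positive and completely copositive; see [A] for von Neumann algebras. The proof in [RJP] uses Choi's multiplicative domain theorem [C] and a matrix Schwarz inequality. We use only an operator form of the law of total variance.

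*Proof.* We may assume that every $b_i\neq0$. For self-adjoint $a$, put $\lambda_i=\omega_i(a)$ and $c=\phi(a)$. Expanding, with $\sum b_i=1$ and $\sum\lambda_ib_i=c$, gives
$$\phi(a^2)-\phi(a)^2=\sum_i\omega_i\big((a-\lambda_i)^2\big)\,b_i+\sum_i(c-\lambda_i)\,b_i\,(c-\lambda_i).$$
Every term on the right is positive, so all of them vanish when $a\in D_\phi$. By Cauchy–Schwarz, the first sum gives $\omega_i(ax)=\omega_i(xa)=\lambda_i\omega_i(x)$. The second gives $b_i^{1/2}(c-\lambda_i)=0$, so $b_ic=cb_i=\lambda_ib_i$. All four expressions in (4) therefore equal $\sum_i\lambda_i\omega_i(x)b_i$.

The elements $a\in A$ satisfying (4) for all $x$ form a closed unital \*-subalgebra. Its self-adjoint part is $D_\phi$ (take $x=a$), so it equals $D$. On $D$, the map $\phi$ is a \*-homomorphism whose range commutes with $\phi(A)$, and it is injective there if $\phi$ is faithful. This gives the first two consequences. For the third, (4) gives
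$$\phi(qxq)=\phi(q)\phi(x)\phi(q)=\phi(q)\phi(x).$$
Add the same identity for $r$. ∎

**Remark 3 (limits).** The introduction of [S] states the centrality conclusion for all separable $\tilde\phi$. For completeness, we prove (4), and hence all of Theorem C, for any unital BW-limit $\phi$ of Holevo maps. The idea of using both orders of multiplication is that of [RJP].

On the algebraic tensor product $A\odot H$, consider the forms
$$[x\otimes\xi,y\otimes\eta]_1=\langle\phi(y^*x)\xi,\eta\rangle,\qquad[x\otimes\xi,y\otimes\eta]_2=\langle\phi(xy^*)\xi,\eta\rangle .$$
For a map $\omega(\cdot)b$, both are tensor products of positive semidefinite forms. So both are positive semidefinite for sums and limits of such maps.

If $a\in D_\phi$, the vector $a\otimes\xi-1\otimes\phi(a)\xi$ is null for both forms. It is therefore orthogonal to every $x^*\otimes\eta$ in both. This gives $\phi(xa)=\phi(x)\phi(a)=\phi(ax)$, and taking adjoints completes (4).
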